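# The exact class of weights for maximal regularity of parabolic equations with time-measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stinga and Torrea proved weighted Sobolev and Hölder estimates for $\partial_t-a^{ij}(t)\partial_{ij}+1$ with Muckenhoupt weights. For each such operator we determine all weights for which the $L^p$, $L^q_tL^p_x$ and $L^q_tC^\alpha_x$ estimates hold, $1<p,q<\infty$. In the Sobolev case the answer is a one-sided Muckenhoupt condition whose constant may grow like $e^{\theta S}$, where $e^{-S}$ is the exponential factor of the fundamental solution and $\theta<1$. We also prove the weak type $(1,1)$ estimate with the sharp threshold for $\theta$, and we characterize the Kinnunen–Saari weights by Hessian estimates for heat equations.

## 1. Introduction

### 1.1. Setting

Let $\mathcal I\subset\mathbb R$ be an open interval, let $\Omega=\mathcal I\times\mathbb R^n$, and let
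$$L=\partial_t-a^{ij}(t)\partial_{ij}+\lambda,\qquad \lambda\ge0,$$
where $a(t)$ is symmetric, measurable, and $\Lambda\,\mathrm{Id}\le a(t)\le\Lambda^{-1}\mathrm{Id}$. For $z=(t,x)$ and $\zeta=(s,y)$ with $s<t$, put
$$A(t,s)=\int_s^ta(r)\,dr,\qquad S(z,\zeta)=\tfrac14\langle A(t,s)^{-1}(x-y),x-y\rangle+\lambda(t-s).$$
The causal solution of $Lu=f$ is
$$Gf(z)=\int_{\Omega\cap\{s<t\}}\Gamma(z,\zeta)f(\zeta)\,d\zeta,\qquad \Gamma=(4\pi)^{-n/2}(\det A)^{-1/2}e^{-S}.$$
The equation of [ST] is the case $\mathcal I=\mathbb R$, $\lambda=1$. The case $\mathcal I=(0,\infty)$ is the Cauchy problem with zero initial data.

A *weight* is a locally integrable, a.e. positive function. The letter $X$ denotes $L^p(\Omega,w)$ or $L^q(\mathbb R,\nu;L^p(\mathbb R^n,\omega))$. We study the estimate
$$\|D^2Gf\|_X+\lambda\|Gf\|_X\le C\|f\|_X,\qquad f\in C_c^\infty(\Omega).\tag{R}$$
By the equation, (R) also controls $\partial_tGf$.

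Two known classes of weights will appear. Write $\sigma=w^{1-p'}$, $\nu'=\nu^{1-q'}$ and $\omega'=\omega^{1-p'}$. Sawyer's class $A_q^-$ on $\mathbb R$ is defined by
$$[\nu]_{A_q^-}=\sup_{b\in\mathbb R,\,h>0}h^{-1}\nu((b,b+h))^{1/q}\,\nu'((b-h,b))^{1/q'}<\infty .$$
For $0\le\gamma<1$, the Kinnunen–Saari class $A_p^-(\gamma)$ on $\mathbb R^{n+1}$ is defined by
$$w(R^+(\gamma))^{1/p}\,\sigma(R^-(\gamma))^{1/p'}\le Cr^{n+2}$$
for all $R^\pm(\gamma)=\{\gamma r^2<\pm(t-t_0)<r^2,\ |x-x_0|_\infty<r\}$.

### 1.2. Previous results

- Stinga and Torrea [ST] prove (R) for $w$ in the two-sided parabolic Muckenhoupt class $PA_p$, and for $\nu\in A_q$, $\omega\in A_p$. They also prove weak type $(1,1)$ for $w\in PA_1$ and Hölder estimates for $\nu\in A_q$.
- Dong and Kim [DK], Gallarati and Veraar [GV], and Choi and Kim [ChK] treat more general operators, again with Muckenhoupt weights.
- Chill and Król [CK] extrapolate maximal regularity to Sawyer weights depending only on time.
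- Kinnunen and Saari [KS] and Kinnunen and Myyryläinen [KM] characterize $A_p^-(\gamma)$, $\gamma>0$, by maximal operators. Kong, Yang, Yuan and Zhu [KYYZ] characterize its off-diagonal version by fractional integrals. For a subclass they deduce weighted bounds for the solution of the heat equation.
- Long and Zhao [LZ] obtain Hessian estimates outside the Muckenhoupt classes for $p=2$ and weights given by the marginal densities of a diffusion. They allow continuous $x$-dependent coefficients and compute optimal limiting constants, which we do not do. A strict gap between the diffusion of the equation and that of the weight appears in their work.

To my knowledge, no necessary and sufficient condition on a general weight $w(t,x)$ was known, even for the heat equation with $p=2$.

### 1.3. New results

A *cube* of side $\ell=\ell(Q)$ is a set $Q=I\times B$, where $|I|=\ell^2$ and $B\subset\mathbb R^n$ is a cube of side $\ell$. We ignore boundaries of cubes. A pair $(Q',Q)$ of cubes in $\Omega$ with the same side $\ell$ is *admissible with gap $d$* if $Q'$ begins a time $d\ge\ell^2$ after $Q$ ends. Then $d\le t-s\le3d$ on $Q'\times Q$. Put
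$$S(Q',Q)=\sup_{Q'\times Q}S,\qquad \|g\|_{X'}=\sup\Big\{\int|fg|:\|f\|_X\le1\Big\}.$$

**Definition.** Let $\theta>0$. The space $X$ satisfies condition $\mathcal A_\theta$ if there is $C_0$ such that, for all admissible pairs,
$$\|1_{Q'}\|_X\,\|1_Q\|_{X'}\le C_0\,d^{1+n/2}\,e^{\theta S(Q',Q)}.$$

For $X=L^p(w)$ the left side is $w(Q')^{1/p}\sigma(Q)^{1/p'}$ if $p>1$, and $w(Q')/\operatorname{ess\,inf}_Qw$ if $p=1$. For the mixed norm, with $Q'=J\times B'$, it is $\nu(J)^{1/q}\nu'(I)^{1/q'}\omega(B')^{1/p}\omega'(B)^{1/p'}$.

**Theorem 1.** *Let $1<p<\infty$, let $w$ be any weight on $\Omega$, and let $X=L^p(w)$. Then (R) holds if and only if $\mathcal A_\theta$ holds for some $\theta<1$. The constant in (R) depends only on $n,p,\Lambda,\theta,C_0$.*

**Theorem 2.** *If $L^1(w)$ satisfies $\mathcal A_\theta$ for some $\theta<1$, then*
$$\|D^2Gf\|_{L^{1,\infty}(w)}+\lambda\|Gf\|_{L^1(w)}\le C\|f\|_{L^1(w)},\qquad f\in C_c^\infty(\Omega).$$
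*Conversely, this estimate implies $\mathcal A_\theta$ for every $\theta>1$.*

**Theorem 3.** *Let $\mathcal I=\mathbb R$, $\lambda>0$, $1<p,q<\infty$ and $0<\alpha<1$. Let $\nu,\omega$ be any weights.*

*(a) For $X=L^q(\nu;L^p(\omega))$, (R) holds if and only if $\mathcal A_\theta$ holds for some $\theta<1$.*

*(b) Let $\|f\|_Y=\|[f(t,\cdot)]_{C^\alpha}\|_{L^q(\nu)}$. Consider bounded $f$, compactly supported in $t$, with $\sup_t[f(t,\cdot)]_{C^\alpha}<\infty$. The estimate $\|D^2Gf\|_Y+\|Gf\|_Y\le C\|f\|_Y$ holds for all such $f$ if and only if $e^{-q\theta\lambda t}\nu\in A_q^-$ for some $\theta<1$.*

**Theorem 4.** *Let $\mathcal I=\mathbb R$, $1<p<\infty$ and $0<\gamma<1$. Then $w\in A_p^-(\gamma)$ if and only if (R) holds in $L^p(w)$ for $L=\partial_t-\kappa\Delta$ with some $\kappa>0$. In that case the set of such $\kappa$ is an open interval $(0,\kappa_*)$, and every value $\kappa_*\in(0,\infty]$ occurs.*

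Thus Theorems 1 and 3 replace the hypotheses of the strong-type estimates with finite exponents in Theorems 1.2, 1.4 and 1.6 of [ST] by necessary and sufficient ones. Theorem 2 does not decide the borderline $\theta=1$. We do not treat the $BMO$ and mixed weak-type estimates of [ST].

**Examples.** An admissible pair lies in some $R^\pm(0)$ with $r^2\le Cd(1+S(Q',Q))$. So every $w_0\in A_p^-(0)$ satisfies $\mathcal A_\theta$ for all $\theta>0$. This includes $PA_p$, and all products $\nu(t)\omega(x)$ with $\nu\in A_p^-$ and $\omega\in A_p$.

Next let $\theta<1$, and let $\varphi\in C^1(\Omega)$ satisfy
$$\partial_t\varphi+\theta^{-1}\langle a\nabla\varphi,\nabla\varphi\rangle\le\theta\lambda.\tag{1.1}$$
Differentiate $\varphi$ along the path from $\zeta$ to $z$ with velocity $a(r)\xi$, where $\xi=A(t,s)^{-1}(x-y)$. Since
$$\langle\nabla\varphi,a\xi\rangle\le\theta^{-1}\langle a\nabla\varphi,\nabla\varphi\rangle+\tfrac\theta4\langle a\xi,\xi\rangle,$$
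we get $\varphi(z)-\varphi(\zeta)\le\theta S(z,\zeta)$. Hence (R) holds for $w=e^{p\varphi}w_0$. For $\lambda=1$ this allows the non-doubling weights $e^{p\beta\sqrt{1+|x|^2}}w_0$ with $0<\beta^2<\Lambda$. For the Cauchy problem for the heat equation it allows $e^{p\theta|x|^2/(4t)}w_0$.

**Method and credit.** Necessity comes from perturbing the operator before testing it. For sufficiency, we cut the kernel into pieces with cancellation and dominate them by maximal functions that keep the time lag. The large constant $e^{\theta S}$ must be used only once, which Lemma 3.4 makes possible.

Several tools adapt known ideas. The coefficients $\alpha_Q$ are modelled on Wilson's intrinsic square function [W], and Lemma 3.1 is a Bellman function argument. Lemma 3.2 is in the spirit of causal sparse domination [HR]. Lemma 3.3 is a quantitative dyadic form of the maximal theorem of [KS], proved by the method of [S1, HKN]. The subsets of bounded overlap in Lemma 3.4 follow [FMO]. Muckenhoupt conditions with exponential factors occur in elliptic problems in [Ry, B].

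**Notation.** Let $\langle f\rangle_Q$ be the average of $f$ over $Q$. For cubes of equal size put
$$[Q',Q]=|Q|^{-1}\|1_{Q'}\|_X\|1_Q\|_{X'}.$$

## 2. Necessity

For $\frac12\le\theta\le1$, let $G_\theta$ be the solution operator of $\partial_t-\theta^{-1}a^{ij}\partial_{ij}+\theta\lambda$. Its kernel is
$$\Gamma_\theta=(\theta/4\pi)^{n/2}(\det A)^{-1/2}e^{-\theta S}.$$

**Lemma 2.1.** *Suppose that $h\|1_{\{|\Delta G_\theta f|>h\}}\|_X\le C\|f\|_X$ for all $h>0$ and $f\in C_c^\infty(\Omega)$. Then $\mathcal A_{\theta'}$ holds for every $\theta'>\theta$.*

*Proof.* We have
$$\Delta_x\Gamma_\theta=\Big(\tfrac{\theta^2}4|A^{-1}(x-y)|^2-\tfrac\theta2\operatorname{tr}A^{-1}\Big)\Gamma_\theta .$$
So there is $c_0=c_0(n,\Lambda)$ such that $\Delta_x\Gamma_\theta\ge c\,d^{-1-n/2}e^{-\theta S}$ whenever
$$0<t-s\le3d,\qquad |x-y|\ge c_0\sqrt d.\tag{2.1}$$
Let $E,E'\subset\Omega$ be bounded open boxes such that (2.1) holds on $E'\times E$. For $0\le f\in C_c^\infty(E)$, the hypothesis gives
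$$\|1_{E'}\|_X\int f\le Cd^{1+n/2}e^{\theta S(E',E)}\|f\|_X.$$
By truncation and mollification, the supremum of $\int f/\|f\|_X$ over these $f$ is $\|1_E\|_{X'}$. Hence
$$\|1_{E'}\|_X\|1_E\|_{X'}\le Cd^{1+n/2}e^{\theta S(E',E)}.\tag{2.2}$$

Let $Q=I\times B$ and $Q'=J\times B'$ be admissible with gap $d$. If $\operatorname{dist}(B,B')\ge c_0\sqrt d$, then (2.2) is the required bound.

Otherwise fix $0<\varepsilon<\frac12$ and take $P=I_0\times B_0$ as follows. The interval $I_0$ has length $\varepsilon d$ and is centred in the gap. The cube $B_0$ has side $\sqrt d$, and its distances to $B$ and $B'$ lie between $c_0\sqrt d$ and $C\sqrt d$. Then (2.2) applies to $(Q',P)$ and to $(P,Q)$, and
$$S(Q',P)+S(P,Q)\le C+\lambda(d+2\ell^2+\varepsilon d)\le C+(1+\varepsilon)S(Q',Q).$$
Multiply the two inequalities and use $\|1_P\|_X\|1_P\|_{X'}\ge|P|=\varepsilon d^{1+n/2}$. This gives $\mathcal A_{\theta(1+\varepsilon)}$. ∎

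The case $\theta=1$ proves the converse in Theorem 2.

**Necessity in Theorems 1 and 3(a).** Assume (R). Fix $t_0\in\mathcal I$, and let $\mathcal H$ be the space of $f\in L^2(\Omega)$ vanishing for $t<t_0$. For $f\in\mathcal H$, the Fourier transform in $x$ gives
$$\widehat{Gf}(t,\xi)=\int_{t_0}^te^{-\langle A(t,s)\xi,\xi\rangle-\lambda(t-s)}\hat f(s,\xi)\,ds.$$
By Young's inequality in $t$, $\|D^2Gf\|_2+\lambda\|Gf\|_2\le C\|f\|_2$. Test functions supported in $\{t>t_0\}$ are dense in $X\cap\mathcal H$ for the sum of the two norms. By Fatou's lemma, (R) therefore extends to $X\cap\mathcal H$.

Put
$$V=(\theta^{-1}-1)a^{ij}\partial_{ij}G+(1-\theta)\lambda G.$$
Choose $\theta<1$ close to $1$, independently of $t_0$, so that $V$ has norm at most $\frac12$ on $X\cap\mathcal H$ for each of the two norms. For a test function $f\in\mathcal H$, let $g=\sum_{m\ge0}V^mf$. Then $\|g\|_X\le2\|f\|_X$ and
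$$(\partial_t-\theta^{-1}a^{ij}\partial_{ij}+\theta\lambda)Gg=g-Vg=f.$$
Uniqueness for the Fourier-transformed ordinary differential equation gives $Gg=G_\theta f$. Thus $\|D^2G_\theta f\|_X\le C\|f\|_X$, with $C$ independent of $t_0$. Apply Lemma 2.1 with $\theta<\theta'<1$. ∎

## 3. Four dyadic lemmas

Let $\mathcal Q$ be the family of cubes
$$4^j[k,k+1)\times2^j([0,1)^n+v),\qquad j,k\in\mathbb Z,\quad v\in\tfrac13\mathbb Z^n.$$
It is the union of $3^n$ *grids*, given by $v\in\mathbb Z^n+(-1)^je$ with $e\in\{0,\frac13,\frac23\}^n$. In a grid, any two cubes are nested or disjoint, and each cube has $b=2^{n+2}$ children.

For $\tau=(m,v)\in\mathbb Z\times\frac13\mathbb Z^n$, let $Q+\tau\in\mathcal Q$ be the translate of $Q$ by $(m\ell(Q)^2,v\ell(Q))$. Put
$$Q^\pm=Q+(\pm3,0),\qquad N_\tau=(2|\tau|_\infty+1)^{n+1}.$$
Throughout this section $\mathcal F\subset\mathcal Q$ is finite. We have
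$$\Big|\bigcup_{Q\subset R}(Q+\tau)\Big|\le N_\tau|R|,\qquad \Big|\bigcup_{Q\in\mathcal F}(Q+\tau)\Big|\le3^nN_\tau\Big|\bigcup_{Q\in\mathcal F}Q\Big|.\tag{3.1}$$
The first bound holds because the union lies in a concentric enlargement of the cube $R$. The second follows by taking maximal cubes in each grid.

Let $\varrho_Q(z,z_1)=|t-t_1|/\ell(Q)^2+|x-x_1|/\ell(Q)$, and define
$$\alpha_Q(f)=\sup\Big\{|\langle f\psi\rangle_Q|:\ \int_Q\psi=0,\ \ |\psi(z)-\psi(z_1)|\le\varrho_Q(z,z_1)\text{ for }z,z_1\in Q\Big\}.$$

**Lemma 3.1.** *If $\langle|f|\rangle_Q\le h$ for all $Q\in\mathcal F$, then*
$$\sum_{Q\in\mathcal F}\alpha_Q(f)^2|Q|\le C_nh^2\Big|\bigcup_{Q\in\mathcal F}Q\Big|.$$

*Proof.* We may assume that $f\ge0$, that $\mathcal F$ lies in one grid, and that all its cubes lie in one $R\in\mathcal F$. Write $f_P=\langle f\rangle_P$ and
$$\delta_P^2=b^{-1}\sum_{P'\text{ child of }P}(f_{P'}-f_P)^2.$$
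Cubes with $f_P=0$ are omitted below. Choose $\beta\in(0,1)$ with $b^{1-\beta}=\sqrt2$. Since $0\le f_{P'}\le bf_P$, Taylor's formula gives
$$f_P^\beta|P|-\sum_{P'}f_{P'}^\beta|P'|\ge c\,\delta_P^2f_P^{\beta-2}|P|.$$
Telescoping over the grid cubes in $R$ yields
$$\sum_{P\subset R}\delta_P^2f_P^{\beta-2}|P|\le Ch^\beta|R|.\tag{3.2}$$

Let $\mathcal D_j(Q)$ be the descendants of $Q$ of generation $j$. A function $\psi$ in the definition of $\alpha_Q$ has oscillation at most $C2^{-j}$ on each of them. Expanding $\psi$ in martingale differences gives
$$\alpha_Q(f)\le C\sum_{j\ge0}2^{-j}|Q|^{-1}\sum_{P\in\mathcal D_j(Q)}\delta_P|P|.$$
For $Q\in\mathcal F$ we have $\sum_{P\in\mathcal D_j(Q)}f_P|P|\le h|Q|$, and in particular $f_P\le b^jh$. By Cauchy–Schwarz,
$$\alpha_Q(f)^2|Q|\le Ch\sum_j2^{-j}\sum_{P\in\mathcal D_j(Q)}\frac{\delta_P^2}{f_P}|P|\le Ch^{2-\beta}\sum_j2^{-j/2}\sum_{P\in\mathcal D_j(Q)}\delta_P^2f_P^{\beta-2}|P|.$$
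For fixed $j$, each $P$ comes from at most one $Q$. Sum over $Q$ and use (3.2). ∎

**Lemma 3.2.** *Fix $\tau$, write $Q'=Q+\tau$ and $Q''=(Q')^-$, and put*
$$F=\max_{Q\in\mathcal F}\langle|f|\rangle_Q1_{Q''},\qquad H=\max_{Q\in\mathcal F}\langle|g|\rangle_{Q'}1_{Q''}.$$
*Then*
$$\sum_{Q\in\mathcal F}\alpha_Q(f)\alpha_{Q'}(g)|Q|\le C_nN_\tau\int FH.$$

*Proof.* For $i,j\in\mathbb Z$, consider the $Q\in\mathcal F$ with $2^i<\langle|f|\rangle_Q\le2^{i+1}$ and $2^j<\langle|g|\rangle_{Q'}\le2^{j+1}$. By Cauchy–Schwarz, Lemma 3.1 and (3.1), their contribution is at most
$$C2^{i+j}\Big|\bigcup Q\Big|^{1/2}\Big|\bigcup Q'\Big|^{1/2}\le CN_\tau2^{i+j}\Big|\bigcup Q''\Big|\le CN_\tau2^{i+j}|\{F>2^i,\ H>2^j\}|.$$
Sum over $i$ and $j$. ∎

In the next two lemmas $X=L^p(w)$, and all cubes that occur lie in $\Omega$.

**Lemma 3.3.** *Let $1<p<\infty$, $D\ge1$, and $\tilde Q=Q\cup(Q+(1,0))$. If $w(Q^+)^{1/p}\sigma(\tilde Q)^{1/p'}\le D|Q|$ for all $Q\in\mathcal F$, then*
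$$\Big\|\max_{Q\in\mathcal F}\langle|f|\rangle_Q1_{Q^+}\Big\|_{L^p(w)}\le C_{n,p}D^{p'}\|f\|_{L^p(w)}.$$

*Proof.* We may assume that $\mathcal F$ lies in one grid, which then also contains the cubes $Q^+$. Partition $\bigcup Q^+$ into sets $E_Q\subset Q^+$ on which the maximum is attained at $Q$. Put
$$\mu_Q=(\sigma(\tilde Q)/|Q|)^p\,w(E_Q).$$
We claim that, for $R\in\mathcal F$,
$$\sum_{Q\in\mathcal F,\,Q\subset R}\mu_Q\le CD^{pp'}\sigma(\tilde R).\tag{3.3}$$
The hypothesis gives $\mu_R\le D^p\sigma(\tilde R)$. If $Q\subsetneq R$, then $Q^+\subset\tilde R$, so on $Q^+$ we have
$$(\sigma(\tilde Q)/|Q|)^p\le D^{pp'}\big(|Q^+|/w(Q^+)\big)^{p'}\le D^{pp'}M_w(w^{-1}1_{\tilde R})^{p'}.$$
Here $M_w$ is the dyadic maximal operator for the measure $w$, whose norm on $L^{p'}(w)$ is at most $p$. Integrating over the disjoint sets $E_Q$ proves (3.3).

Let $U_Q\phi=\sigma(\tilde Q)^{-1}\int_Q|\phi|\sigma$. The map $\phi\mapsto(U_Q\phi)_Q$ has norm at most $1$ from $L^\infty$ to $\ell^\infty$. Applying (3.3) to the maximal cubes with $U_Q\phi>h$ gives
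$$\sum_{U_Q\phi>h}\mu_Q\le CD^{pp'}h^{-1}\|\phi\|_{L^1(\sigma)}.$$
By Marcinkiewicz interpolation, $\sum_Q(U_Q\phi)^p\mu_Q\le CD^{pp'}\|\phi\|_{L^p(\sigma)}^p$. Take $\phi=f/\sigma$. ∎

**Lemma 3.4.** *Suppose that $[Q+\tau,Q]\le D$ for all $Q\in\mathcal F$.*

*(a) If $1<p<\infty$, then $w\big(\bigcup_{\mathcal F}(Q+\tau)\big)\le C_{n,p}N_\tau D^p\,w\big(\bigcup_{\mathcal F}Q\big)$.*

*(b) If $p=1$ and $\langle|f|\rangle_Q>h$ for all $Q\in\mathcal F$, then $w\big(\bigcup_{\mathcal F}(Q+\tau)\big)\le C_nN_\tau Dh^{-1}\|f\|_{L^1(w)}$.*

*Proof.* After splitting $\mathcal F$ into $9^n$ parts, we may assume that the cubes $Q$ lie in one grid and the cubes $Q+\tau$ lie in one grid. Keeping only the maximal cubes $Q+\tau$, we may assume that these are disjoint. Then (3.1) gives
$$\sum_{Q\in\mathcal F,\,Q\subset R}|Q|\le N_\tau|R|,\qquad R\in\mathcal F.\tag{3.4}$$

(a) Let $E_R$ be the set of points of $R$ lying in at most $2N_\tau$ cubes $Q\in\mathcal F$ with $Q\subset R$. By (3.4), $|E_R|\ge|R|/2$. Each point lies in at most $2N_\tau$ of the sets $E_R$, as one sees by considering the largest such $R$. By Hölder's inequality, $|R|/2\le w(E_R)^{1/p}\sigma(R)^{1/p'}$. Hence $w(R+\tau)\le(2D)^pw(E_R)$. Sum over $R$.

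(b) Let $m_Q=\operatorname{ess\,inf}_Qw$. For $r>0$, apply (3.4) to the maximal cubes of $\mathcal F$ with $m_Q>r$. This gives
$$\sum_{m_Q>r}|Q|\le N_\tau h^{-1}\int_{\{w>r\}}|f|.$$
Integrate in $r$ and use $w(Q+\tau)\le Dm_Q|Q|$. ∎

## 4. Sufficiency in Theorems 1 and 2

Assume $\mathcal A_\theta$ with $\theta<1$. By translation and parabolic scaling, we may suppose that $\mathcal I$ is $\mathbb R$, $(0,\infty)$, $(-\infty,0)$ or $(0,1)$. Let $\varepsilon>0$ be small in terms of $p$ and $\theta$. Let $M\ge\max(10,4/\varepsilon)$ be an integer, large in terms of $\varepsilon$ and $\Lambda$. Constants may depend on $n,p,\Lambda,\theta,C_0,\varepsilon,M$. Steps 1 and 2 also apply to the mixed-norm space $X$.

### Step 1. Whitney pairs

For $s<t$ in $\mathcal I$, put $m_j=\lfloor4^{-j}t\rfloor-\lfloor4^{-j}s\rfloor$, and take the largest $j$ with $m_j\ge M$. Then $m_j\le4m_{j+1}+3<4M$. Let $I\ni s$ and $J\ni t$ be the grid intervals of length $4^j$. They lie in $\mathcal I$, and every point of $J\times I$ selects the same $j$. So the resulting products $J\times I$ partition $\{(t,s)\in\mathcal I^2:t>s\}$.

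Call $(Q',Q)=(J\times B',I\times B)\in\mathcal Q^2$ a *Whitney pair* if $J\times I$ belongs to this partition. Then $Q'=Q+\tau$ with $\tau=(m,v)$ and $M\le m<4M$. For an integer $k\ge0$, let $\mathcal F_{\tau,k}$ be the set of $Q$ such that $(Q+\tau,Q)$ is a Whitney pair and $k\le S(Q+\tau,Q)<k+1$.

If $Q\in\mathcal F_{\tau,k}$ has side $\ell$, then
$$|v|^2\le C(1+k),\qquad \lambda\ell^2\le(1+k)/M.\tag{4.1}$$
So for each $k$ at most $C(1+k)^{n/2}$ shifts $\tau$ occur, and each has $N_\tau\le C(1+k)^{(n+1)/2}$.

Write $Q''=(Q')^-$. We claim that
$$(1-\varepsilon)k-C\le S\le(1+\varepsilon)k+C\quad\text{on }(Q'\cup Q'')\times(Q\cup Q^+).\tag{4.2}$$
On this set $t-s\ge(M-7)\ell^2$, while $t$ and $s$ each vary by at most $4\ell^2$. So $t-s$ and the quadratic form $A(t,s)$ vary by a factor at most $1+C_\Lambda/M$. Also $x-y$ varies by at most $2\sqrt n\,\ell$. Use $|\xi+\xi_1|^2\le(1+\varepsilon/2)|\xi|^2+C_\varepsilon|\xi_1|^2$ in the norm defined by $A^{-1}$. For large $M$, any two values $S_1,S_2$ of $S$ on the set then satisfy $S_1\le(1+\varepsilon)S_2+C$. This proves (4.2).

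Condition $\mathcal A_\theta$ and (4.2) give
$$[Q',Q],\ \ [Q'',Q],\ \ [Q'',Q^+]\ \le\ D_1:=Ce^{\theta(1+\varepsilon)k}.\tag{4.3}$$
For a cube $P$ of side $\ell$ and $i\in\{2,3\}$ we have $S(P+(i,0),P)\le C+4\lambda\ell^2$. Hence $\mathcal A_\theta$ and (4.1) give
$$\|1_{Q^+}\|_X\|1_{\tilde Q}\|_{X'}+\|1_{Q'\cup(Q'+(-1,0))}\|_X\|1_{Q''}\|_{X'}\le D_0|Q|,\qquad D_0:=Ce^{\varepsilon k}.\tag{4.4}$$
All these cubes lie in the time range spanned by $Q$ and $Q'$, so they lie in $\Omega$.

### Step 2. The estimate for $\lambda Gf$

By (4.2),
$$|Gf|\le C\sum_{k,\tau}e^{-(1-\varepsilon)k}\sum_{j\in\mathbb Z}4^jE_{\tau,k,j}|f|,\qquad E_{\tau,k,j}f=\sum_{Q\in\mathcal F_{\tau,k},\ \ell(Q)=2^j}\langle f\rangle_Q1_{Q+\tau}.$$
Cubes of $\mathcal Q$ of a fixed size have bounded overlap. For $X=L^p(w)$, Hölder's inequality therefore gives
$$\|E_{\tau,k,j}\|_{X\to X}\le C\sup_Q[Q+\tau,Q]\le CD_1.$$

The same bound holds for the mixed norm. Indeed, whether $I\times B$ belongs to $\mathcal F_{\tau,k}$ depends only on $I$. So $E_{\tau,k,j}$ is the tensor product of an averaging operator in $t$ and one in $x$. By Minkowski's and Hölder's inequalities, its norm is at most $C$ times the product of a supremum over $I$ and a supremum over $B$. That product equals $\sup_Q[Q+\tau,Q]$.

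By (4.1), the sum of $\lambda4^j$ over the scales that occur is at most $C(1+k)$. For small $\varepsilon$ the sum over $k$ and $\tau$ converges, and
$$\lambda\|Gf\|_X\le C\|f\|_X\qquad\text{for all }f\in X.\tag{4.5}$$

### Step 3. Decomposition of the Hessian

Choose $0\le\phi\in C_c^\infty((0,1)^n)$ with $\sum_{v\in\frac13\mathbb Z^n}\phi(\cdot-v)=1$. Let $\phi_B$ be its rescaled copy supported in $B$. Fix indices $i,j$. For a Whitney pair define
$$K_{Q',Q}(z,\zeta)=-1_J(t)1_I(s)\,\partial_{x_i}\partial_{y_j}\big[\phi_{B'}(x)\Gamma(z,\zeta)\phi_B(y)\big],$$
and let $T_{Q',Q}$ be the operator with this kernel. The kernel is supported in $Q'\times Q$ and has integral zero in each of $z$ and $\zeta$.

Let $Q\in\mathcal F_{\tau,k}$, and rescale so that $\ell=1$. The bracket is a smooth function of $x$, $y$, $t-s$ and $A(t,s)$, and $A(t,s)$ is comparable to the identity. By (4.1) and (4.2), its derivatives of order at most four in these variables are bounded by
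$$\eta_k:=C(1+k)^Ce^{-(1-\varepsilon)k}.$$
Moreover $\partial_tA=a(t)$ and $\partial_sA=-a(s)$ are bounded, and $\partial_t\partial_sA=0$. So $|\nabla_z\nabla_\zeta K|\le C\eta_k$ on $Q'\times Q$ for $K=K_{Q',Q}$, and no derivative of $a$ is needed. Scaling back, for $z,z_1\in Q'$ and $\zeta,\zeta_1\in Q$ we get
$$|K(z,\zeta)-K(z_1,\zeta)-K(z,\zeta_1)+K(z_1,\zeta_1)|\le C\eta_k|Q|^{-1}\varrho_{Q'}(z,z_1)\,\varrho_Q(\zeta,\zeta_1).$$
By the definition of $\alpha_Q$, the function $T_{Q',Q}f$ is $\varrho_{Q'}$-Lipschitz on $Q'$ with constant $C\eta_k\alpha_Q(f)$. It also has integral zero. Therefore
$$\Big|\int g\,T_{Q',Q}f\Big|\le C\eta_k\,\alpha_Q(f)\,\alpha_{Q'}(g)\,|Q|.$$
For finite $\mathcal F\subset\mathcal F_{\tau,k}$, put $T_{\mathcal F}=\sum_{Q\in\mathcal F}T_{Q+\tau,Q}$. With $F$ and $H$ as in Lemma 3.2, that lemma gives
$$\Big|\int g\,T_{\mathcal F}f\Big|\le C\eta_kN_\tau\int FH.\tag{4.6}$$

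For $f\in C_c^\infty(\Omega)$ we have, with absolute convergence,
$$\partial_{ij}Gf=\sum_{k,\tau}\ \sum_{Q\in\mathcal F_{\tau,k}}T_{Q+\tau,Q}f.\tag{4.7}$$
Indeed, $\partial_jGf=G\partial_jf$ is the sum over all Whitney pairs of
$$1_J(t)\int_Q\phi_{B'}(x)\Gamma(z,\zeta)\phi_B(y)\,\partial_jf(\zeta)\,d\zeta .$$
The $x_i$-derivative of this term is $T_{Q',Q}f$. It is bounded by $C\eta_k\min(\ell\|\nabla f\|_\infty,\ell^{-n-1}\|\nabla f\|_1)1_{Q'}$. So the differentiated series converges absolutely and uniformly.

### Step 4. The case $1<p<\infty$

Let $F_0=\max_{Q\in\mathcal F}\langle|f|\rangle_Q1_{Q^+}$. By (4.4) and Lemma 3.3,
$$\|F_0\|_{L^p(w)}\le CD_0^{p'}\|f\|_{L^p(w)}.$$
The sets $\{F_0>h\}$ and $\{F>h\}$ are the unions of $Q^+$ and of $Q''$, respectively, over the same cubes $Q$. Also $Q''=Q^++(m-6,v)$. So Lemma 3.4(a) and (4.3) give $w(F>h)\le CN_\tau D_1^p\,w(F_0>h)$ for all $h>0$. Hence
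$$\|F\|_{L^p(w)}\le CN_\tau D_1D_0^{p'}\|f\|_{L^p(w)}.$$
Now apply Lemma 3.3 with time reversed, exponent $p'$ and weight $\sigma$. Its hypothesis is the second part of (4.4), and it gives
$$\|H\|_{L^{p'}(\sigma)}\le CD_0^p\|g\|_{L^{p'}(\sigma)}.$$
By (4.6) and duality,
$$\|T_{\mathcal F}\|_{L^p(w)\to L^p(w)}\le C\eta_kN_\tau^2D_1D_0^{p+p'}\le C(1+k)^Ce^{-(1-\theta-(2+p+p')\varepsilon)k}.$$
Take $(2+p+p')\varepsilon<1-\theta$. By Fatou's lemma the same bound holds for the full family $\mathcal F_{\tau,k}$. It is summable over $k$ and $\tau$. Together with (4.7) and (4.5), this proves Theorem 1. ∎

### Step 5. The case $p=1$

Let $\|f\|_{L^1(w)}=1$ and $h>0$, and put $\mathcal F_0=\{Q\in\mathcal F:\langle|f|\rangle_Q\le h\}$. By Lemma 3.4(b) and (4.3), $T_{\mathcal F}f=T_{\mathcal F_0}f$ outside a set of $w$-measure at most $CN_\tau D_1/h$.

Form $F$ and $H$ with the family $\mathcal F_0$. Then $F\le h$, and Lemma 3.4(b) gives $w(F>r)\le CN_\tau D_1/r$ for all $r>0$. Hence
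$$\|F\|_{L^2(w)}^2\le CN_\tau D_1h.$$
By (4.4),
$$w\big(Q'\cup(Q'+(-1,0))\big)\int_{Q''}w^{-1}\le D_0|Q|^2.$$
So Lemma 3.3, with time reversed and exponent $2$, gives $\|H\|_{L^2(w^{-1})}\le CD_0\|g\|_{L^2(w^{-1})}$. By (4.6),
$$\|T_{\mathcal F_0}f\|_{L^2(w)}^2\le C(\eta_kN_\tau D_0)^2N_\tau D_1h.$$
Chebyshev's inequality now yields $w(|T_{\mathcal F}f|>\eta_kN_\tau D_0h)\le CN_\tau D_1/h$. Since $h$ is arbitrary, for small $\varepsilon$ there is $c>0$ with
$$\|T_{\mathcal F}f\|_{L^{1,\infty}(w)}\le C\eta_kN_\tau^2D_0D_1\le Ce^{-ck}.$$
Pass to $\mathcal F_{\tau,k}$ by Fatou's lemma. Then sum in (4.7) using $\|\sum f_i\|_{1,\infty}^{1/2}\le\sum\|f_i\|_{1,\infty}^{1/2}$, which follows by splitting the level in proportion to $\|f_i\|_{1,\infty}^{1/2}$. With (4.5), this proves Theorem 2. ∎

## 5. Mixed norms

We use three published facts about weights on $\mathbb R$, for $1<p,q<\infty$.

1. If $\nu\in A_q^-$, then $M^-\phi(t)=\sup_{h>0}h^{-1}\int_{t-h}^t|\phi|$ is bounded on $L^q(\nu)$ [S2].
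2. If $\nu(J)^{1/q}\nu'(I)^{1/q'}\le C|I|$ for all intervals $I$, with $J=I+2|I|$, then $\nu\in A_q^-$ [RT].
3. Suppose a family of pairs of nonnegative functions satisfies $\|\phi_1\|_{L^p(v)}\le C\|\phi_2\|_{L^p(v)}$ for every $v\in A_p^-$, where $C$ depends on $v$ only through an upper bound for $[v]_{A_p^-}$. Then it satisfies the corresponding inequality in $L^q(\nu)$ for every $\nu\in A_q^-$. This is one-sided extrapolation [MR, CMP].

**Sufficiency in Theorem 3(a).** Apply $\mathcal A_\theta$ with $B'=B$ and $J=I+2|I|$. This gives
$$\frac{\nu(J)^{1/q}\nu'(I)^{1/q'}}{|I|}\cdot\frac{\omega(B)^{1/p}\omega'(B)^{1/p'}}{|B|}\le Ce^{3\lambda|I|},\qquad |I|=\ell(B)^2.\tag{5.1}$$
In particular $\nu'$ and $\omega'$ are locally integrable. The second factor is at least $1$, so fact 2 shows that $\nu_1=e^{-3q\lambda t}\nu$ belongs to $A_q^-$.

Centre $I$ at a common Lebesgue point of $\nu$ and $\nu'$. The first factor in (5.1) is then a positive continuous function of $|I|$, and it tends to $1$ as $|I|\to0$. So the second factor is bounded for $\ell(B)\le1$. By Hölder's inequality, adjacent cubes of side $\frac12$ then have comparable $\omega$-measures and comparable $\omega'$-measures. Chaining such cubes gives, as in [Ry],
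$$\omega(B)^{1/p}\omega'(B)^{1/p'}\le C|B|e^{c\,\ell(B)}\qquad\text{for all cubes }B.\tag{5.2}$$

Write $S^{(\mu)}$ and $G^{(\mu)}$ for $S$ and $G$ with $\lambda$ replaced by $\mu$. For an admissible pair let $\rho=\sup_{B'\times B}|x-y|$. Then $B\cup B'$ lies in a cube of side $\rho$, and
$$S^{(\mu)}(Q',Q)\ge\frac{\Lambda\rho^2}{12d}+\mu d.$$
Fix $\mu$ so large that the right side is always at least $4c\rho$. Let $v\in A_p^-$ and $w=v(t)\omega(x)$. By (5.2),
$$w(Q')^{1/p}\sigma(Q)^{1/p'}\le C[v]_{A_p^-}\,d\,\rho^ne^{c\rho}\le C[v]_{A_p^-}\,d^{1+n/2}e^{S^{(\mu)}(Q',Q)/2}.$$
So Theorem 1 applies to $G^{(\mu)}$ in $L^p(w)$. Apply fact 3 to the pairs
$$\big(\|D^2G^{(\mu)}f(t,\cdot)\|_{L^p(\omega)},\ \|f(t,\cdot)\|_{L^p(\omega)}\big).$$
It shows that $D^2G^{(\mu)}$ is bounded on $L^q(\nu_1;L^p(\omega))$.

Since $G^{(\mu+3\lambda)}f=e^{-3\lambda t}G^{(\mu)}(e^{3\lambda t}f)$, the operator $D^2G^{(\mu+3\lambda)}$ is bounded on $X$. As in Section 2, this bound extends from test functions to $X\cap\mathcal H$. Finally,
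$$Gf=G^{(\mu+3\lambda)}\big(f+(\mu+2\lambda)Gf\big),$$
and (4.5) completes the proof of (R). ∎

**Proof of Theorem 3(b).** Put
$$\nu_\theta=e^{-q\theta\lambda t}\nu,\qquad P_\mu\phi(t)=\int_0^\infty e^{-\mu r}\phi(t-r)\,dr.$$

Suppose $\nu_\theta\in A_q^-$ with $\theta<1$, and let $\phi(s)=[f(s,\cdot)]_{C^\alpha}$. For $m=2,3$, the kernel $D_x^m\Gamma$ has integral zero in $y$. Therefore
$$\Big|\int D_x^m\Gamma(z,\zeta)f(s,y)\,dy\Big|\le Ce^{-\lambda(t-s)}(t-s)^{(\alpha-m)/2}\phi(s).$$
It follows that
$$\frac{|D^2Gf(t,x+h)-D^2Gf(t,x)|}{|h|^\alpha}\le C\int_0^\infty k_h(r)e^{-\lambda r}\phi(t-r)\,dr,$$
where $k_h(r)=|h|^{-\alpha}r^{\alpha/2-1}\min(1,|h|r^{-1/2})$. This kernel is decreasing, and its integral is finite and independent of $h$. Also $[Gf(t,\cdot)]_{C^\alpha}\le P_\lambda\phi(t)$. Thus
$$[D^2Gf(t,\cdot)]_{C^\alpha}+[Gf(t,\cdot)]_{C^\alpha}\le Ce^{-\theta\lambda t}M^-(e^{\theta\lambda\,\cdot}\phi)(t),$$
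and fact 1 gives the estimate.

Conversely, assume the estimate and take $f=\phi(t)\cos(\xi x_1)$ with $\phi\ge0$ and $\xi>0$. Then $Gf=\psi(t)\cos(\xi x_1)$ with $\psi\ge P_{\lambda+\xi^2/\Lambda}\phi$. So the operators $\mu P_\mu$ are uniformly bounded on $L^q(\nu)$ for $\mu>\lambda$, and by monotone convergence also for $\mu=\lambda$. For $\theta<1$ close to $1$, the operator
$$P_{\theta\lambda}=\sum_{m\ge0}((1-\theta)\lambda)^mP_\lambda^{m+1}$$
is then bounded too. Hence the operators $\mu P_{\theta\lambda+\mu}$, $\mu>0$, are uniformly bounded on $L^q(\nu)$. Equivalently, the operators $\mu P_\mu$, $\mu>0$, are uniformly bounded on $L^q(\nu_\theta)$.

If $\phi\ge0$ is supported in $(b-h,b)$, then $P_{1/h}\phi\ge e^{-2}\int\phi$ on $(b,b+h)$. Taking the supremum over such $\phi$ gives $\nu_\theta\in A_q^-$. ∎

## 6. Proof of Theorem 4

In this section $S=|x-y|^2/(4(t-s))$, and $\mathcal A_\theta$ refers to this $S$. The exponent for $\partial_t-\kappa\Delta$ is $S/\kappa$. By Theorem 1, (R) holds for this operator if and only if
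$$\kappa<\kappa_*:=1/\inf\{\theta>0:\mathcal A_\theta\text{ holds}\}.$$
We must therefore show that $w\in A_p^-(\gamma)$ if and only if $\mathcal A_\theta$ holds for some finite $\theta$.

Assume $\mathcal A_\theta$. Cover $R^\pm(\gamma)$ by boundedly many cubes of side $\sqrt\gamma\,r$ lying in $\{\pm(t-t_0)\ge\gamma r^2\}$. Each resulting pair is admissible, with $d\le2r^2$ and $S\le C_{n,\gamma}$. Summing over the pairs gives $w\in A_p^-(\gamma)$.

Conversely, let $w\in A_p^-(\gamma)$. This class does not depend on $\gamma\in(0,1)$ [KM, Theorem 3.1], so $w\in A_p^-(1/18)$. Let $P$ be a cube of side $\rho$. Let $P'$ be its translate by a time in $[2\rho^2,6\rho^2]$ and by a spatial vector of sup norm at most $4\rho$. Then $P'$ and $P$ lie in some $R^\pm(1/18)$ with $r=3\rho$. So $[P',P]\le C_1$ for every such *step*. Also, $[P_1,P_1]\ge1$ implies $[P_2,P_0]\le[P_2,P_1][P_1,P_0]$ for cubes of equal size.

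Let $(Q',Q)$ be admissible with gap $d$, and let $v$ be the difference of the spatial centres. Then $|v|^2\le12d\,S(Q',Q)$. Choose an even integer $N\ge\max(1,|v|/\sqrt d)$ with $N^2\le C(1+S(Q',Q))$. Enlarge both cubes to side $\sqrt d$, keeping the gap and the spatial centres. Divide each into $N^{n+2}$ cubes of side $\rho=\sqrt d/N$.

Any later subcube differs from any earlier one by a time in $[N^2\rho^2,3N^2\rho^2]$ and a spatial vector of sup norm at most $2N^2\rho$. So the two are joined by $N^2/2$ equal steps. Summing over the pairs of subcubes gives
$$w(Q')^{1/p}\sigma(Q)^{1/p'}\le N^{2(n+2)}\rho^{n+2}C_1^{N^2/2}\le Cd^{1+n/2}e^{\theta S(Q',Q)}$$
for some finite $\theta$.

It remains to show that every value of $\kappa_*$ occurs. The weight $w=1$ has $\kappa_*=\infty$. Let $w=e^{p(x_1-ct)}$ with $c>0$. The computation following (1.1), which is valid for every $\theta>0$, shows that $\mathcal A_\theta$ holds when $\theta\ge1/c$. Conversely, test $\mathcal A_\theta$ on unit cubes that differ by $(T,2Te_1/\theta)$. This gives
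$$e^{(2/\theta-c)T}\le CT^{1+n/2}e^{T/\theta}$$
for large $T$, so $\theta\ge1/c$. Hence $\kappa_*=c$. ∎
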